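\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sz}[1]{\langle #1\rangle}

\begin{document}

\title{\bf\Large Multiple solutions for the vacuum conformal constraint equations: a topological approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The conformal method produces vacuum initial data for the Einstein equations by solving a non-variational elliptic system. For constant nonzero mean curvature the solution is unique. We show that in general the number of solutions is unbounded, on every closed manifold of dimension $n\geq3$. Given an integer $m$ and any conformal class without conformal Killing fields, we construct smooth data in that class with at least $2^{m}$ solutions, and this multiplicity persists on an open set of data. The Yamabe invariant may have any sign, and the mean curvature is positive and arbitrarily close to a constant in $W^{1,p}$. The proof combines a computation of the Leray-Schauder degree on sets indexed by the subsets of $\{1,\ldots,m\}$ with a choice of the lapse which amplifies the coupling between the equations near $m$ points.
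\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with the number of solutions of the vacuum conformal constraint equations
\begin{equation}\label{CE}
\begin{cases}
\,-a\Delta\varphi+\Scal_{g}\varphi+\kappa\tau^{2}\varphi^{q-1}=|\sigma+wLW|^{2}\varphi^{-q-1}\\
\,\dv(wLW)=\kappa\varphi^{q}\,d\tau
\end{cases}
\end{equation}
on a closed connected manifold $M$ of dimension $n\geq3$. Here
\begin{equation*}
q=\frac{2n}{n-2},\quad a=\frac{4(n-1)}{n-2},\quad \kappa=\frac{n-1}{n},\quad LW=\mathcal{L}_{W}g-\frac{2}{n}(\dv W)g.
\end{equation*}
The unknowns are a positive function $\varphi$ and a vector field $W$. The data form a \textit{seed} $(g,\sigma,\tau,w)$, made of a Riemannian metric, a symmetric trace-free and divergence-free tensor (a \textit{TT-tensor}), a function and a positive weight. The function $1/(2w)$ is called the lapse. All seeds are smooth. Each solution gives vacuum initial data with mean curvature $\tau$, namely
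\begin{equation*}
\hat g=\varphi^{q-2}g,\qquad \hat K=\varphi^{-2}(\sigma+wLW)+\frac{\tau}{n}\,\hat g
\end{equation*}
(see \cite{BaIs}). For any smooth $\psi>0$, the system is invariant under
\begin{equation}\label{cov}
(g,\sigma,\tau,w;\varphi,W)\mapsto(\psi^{q-2}g,\psi^{-2}\sigma,\tau,\psi^{-q}w;\varphi/\psi,W).
\end{equation}
Thus choosing $w$ is the same as choosing a metric in the conformal class in the classical formulation, where $w\equiv1$ (cf.~\cite{Ma14}). We write $\cY(g)$ for the Yamabe invariant. The fields with $LW=0$ are the \textit{conformal Killing fields}.

The method is meant to parametrize the initial data, so it matters how many solutions correspond to one seed. For constant $\tau$ the system decouples, and the answer was completed by Isenberg \cite{Is}. In particular, if $\tau\neq0$ there is exactly one $\varphi$, provided that $\sigma\not\equiv0$ or $\cY(g)<0$. Existence and uniqueness persist when $d\tau$ is small compared with $\tau$. This was proved by Isenberg and Moncrief \cite{IsMo} for $\cY(g)<0$, and by Allen, Clausen and Isenberg \cite{ACI} for $\cY(g)\geq0$. In these theorems the smallness threshold depends on the metric.

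For arbitrary $\tau$, Holst, Nagy and Tsogtgerel \cite{HNT} and Maxwell \cite{Ma09} obtained a solution when $\cY(g)>0$ and $\sigma\not\equiv0$ is small (see also \cite{GiNg}). For $\tau>0$, Dahl, Gicquaud and Humbert \cite{DGH} proved existence whenever a certain limit equation has only the trivial solution. Anderson \cite{An} has studied the problem by means of the Smale degree.

Less is known about non-uniqueness. On conformally flat tori, for symmetric seeds with sign-changing $\tau$, Maxwell \cite{Ma11,Ma15} found multiple solutions and, in exceptional cases, one-parameter families. These seeds have conformal Killing fields. Nguyen \cite{Ng} obtained two solutions for a class of seeds with $\cY(g)>0$ and $\tau>0$ far from constant. The numerical study of Dilts, Holst, Kozareva and Maxwell \cite{DHKM} displays folds and multiple solutions in symmetric models. The non-uniqueness phenomena in \cite{PfYo,PrWe} concern other systems, with an additional equation for the lapse or with a scalar field.

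\medskip

These results leave two questions open. Does uniqueness hold in the most favourable situation, in which $\cY(g)<0$ and $\tau>0$? Is the number of solutions bounded on a given manifold, at least for generic seeds? Our main theorem shows that the answer to both is negative, on every manifold.

\begin{theorem}\label{th-main}
Let $g$ be a metric on $M$ without nonzero conformal Killing fields, let $\sigma$ be a TT-tensor, with $\sigma\not\equiv0$ if $\cY(g)\geq0$, and let $\tau_{0}>0$ be a constant. For every integer $m\geq1$, every $p\in\mathopen]n,+\infty\mathclose[$ and every $\varepsilon>0$ there exist smooth positive functions $\tau$ and $w$, with
\begin{equation}\label{near}
\|\tau-\tau_{0}\|_{W^{1,p}}<\varepsilon,
\end{equation}
such that \eqref{CE} has at least $2^{m}$ solutions for the seed $(g,\sigma,\tau,w)$ and for every seed sufficiently close to it in $\cC^{2}$.

If $g$ is conformally flat on some nonempty open set, the norm in \eqref{near} can be replaced by the $\cC^{k}$-norm, for any given $k$.
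\end{theorem}

\noindent
The solutions have distinct $\varphi$, so they give distinct initial data. In the classical formulation we obtain the following consequence.

\begin{corollary}\label{cor-main}
Let $M$ be any closed connected manifold of dimension $n\geq3$. For every $m\geq1$ and $\varepsilon>0$ there is a nonempty $\cC^{2}$-open set of triples $(g,\sigma,\tau)$, with
\begin{equation*}
\cY(g)<0,\qquad 0<\max\tau<(1+\varepsilon)\min\tau,\qquad \|d\tau/\tau\|_{L^{n}}<\varepsilon,
\end{equation*}
for which \eqref{CE} with $w\equiv1$ has at least $2^{m}$ solutions. This set contains triples with $\sigma\equiv0$.
\end{corollary}

To our knowledge, two was the largest number of solutions established so far in the absence of conformal Killing fields, and no example of non-uniqueness had been proved for $\cY(g)<0$.

Our approach comes from the work of Feltrin and Zanolin \cite{FeZa} on
\begin{equation*}
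u''+\bigl(b^{+}(x)-\mu b^{-}(x)\bigr)f(u)=0,
\end{equation*}
with $f$ superlinear. They measure the size of $u$ separately on each positive hump of the weight, and show that for $\mu$ large a certain intermediate size is never attained. The Leray-Schauder degree is $1$ on the set where all the humps are small, and $0$ as soon as some of them are allowed to be large. A cancellation over subsets then gives the degree $(-1)^{\#\cI}$ on the set where the large humps are exactly those in $\cI$. This idea requires neither a variational structure nor nondegeneracy, which makes it suitable for \eqref{CE}.

System \eqref{CE} has no evident humps, and its second equation has no maximum principle. The main new step is to create humps through $w$. We read the second equation as a problem of elasticity, with stiffness $w$, stress $wLW$ and load $\varphi^{q}d\tau$. Near each of $m$ points we make the material very soft, except for a body which carries the load and a long folded wire which anchors it. A tiny load then produces a stress of order one along the wire. This stress increases $\varphi$, hence the load, while the damping term $\kappa\tau^{2}\varphi^{q-1}$ stays negligible. As a guide, the size $t$ of $\varphi^{q}$ on each body behaves like a solution of
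\begin{equation*}
t=(1+\lambda t)^{n/(n-1)},
\end{equation*}
which has a small and a large root when $\lambda>0$ is small.

Some ingredients have precedents. Almost conformal Killing fields are behind the example on the sphere in \cite{DGH}. Testing the second equation against a field along which $\tau$ is monotone is an idea used in \cite{Ng}. Integral estimates for powers of $\varphi$ appear in \cite{DGH,GiNg}. Our abstract hypotheses are componentwise compression and expansion conditions, in the spirit of \cite{Pr}.

\medskip

The material is arranged as follows. In Section~\ref{sec2} we write \eqref{CE} as a fixed point problem. Section~\ref{sec3} contains a general multiplicity theorem. In Section~\ref{sec4} we construct seeds to which it applies, and we prove the results stated above. Appendix~\ref{app} recalls the facts on the degree and on Korn's inequality that we use.

\section{Preliminary results}\label{sec2}

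We call a seed \textit{regular} if $g$ has no nonzero conformal Killing fields, $\tau>0$, and either $\sigma\not\equiv0$ or $\cY(g)<0$. We start from the Lichnerowicz equation
\begin{equation}\label{Lich}
-a\Delta\varphi+\Scal_{g}\varphi+\kappa\tau^{2}\varphi^{q-1}=A^{2}\varphi^{-q-1}.
\end{equation}

\begin{lemma}\label{lem-Lich}
Let $\tau>0$ and $A\in\cC(M)$, with $A\not\equiv0$ or $\cY(g)<0$. Then \eqref{Lich} has a unique positive solution $\varphi$, which belongs to $W^{2,p}$ for all $p<\infty$. It depends continuously in $\cC(M)$ on $(g,\tau,A)\in\cC^{2}\times\cC^{0}\times\cC^{0}$, and
\begin{equation*}
\|\varphi^{q}\|_{\infty}\leq C(g,\tau)\,(1+\|A\|_{\infty}).
\end{equation*}
\end{lemma}

\begin{proof}
Existence and uniqueness are known (see \cite{Ma09,DGH}). The linearization $\mathcal{P}$ of \eqref{Lich} at $\varphi$ satisfies
\begin{equation*}
\mathcal{P}\varphi=(q-2)\kappa\tau^{2}\varphi^{q-1}+(q+2)A^{2}\varphi^{-q-1}>0.
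\end{equation*}
Hence its first eigenvalue is positive, and continuity follows from the implicit function theorem. By the maximum principle, $\Delta\varphi$ cannot be positive near a maximum point of $\varphi$. Therefore $t:=\max\varphi$ satisfies
$\kappa(\min\tau)^{2}t^{2q}\leq\|\Scal_{g}\|_{\infty}t^{q+2}+\|A\|_{\infty}^{2}$.
Since $q>2$, the bound follows.
\end{proof}

Fix a regular seed and $p>n$. The operator $W\mapsto\dv(wLW)$ is elliptic, formally self-adjoint and injective, so it is an isomorphism from $W^{2,p}$ onto $L^{p}$. Given $u\in\cC(M)$, let $W$ be the solution of $\dv(wLW)=\kappa|u|\,d\tau$ and set $S=S(u):=wLW$. In weak form,
\begin{equation}\label{weak}
\int_{M}\langle S,LV\rangle=-2\kappa\int_{M}|u|\,d\tau(V),\quad\text{for all vector fields }V\in H^{1}.
\end{equation}
As $\sigma$ is a TT-tensor, we have
\begin{equation}\label{orth}
\int_{M}w^{-1}\langle\sigma,S\rangle=0.
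\end{equation}
In particular $\sigma+S\not\equiv0$ if $\sigma\not\equiv0$. We can thus solve \eqref{Lich} with $A=|\sigma+S|$ and define
\begin{equation*}
\Phi\colon\cC(M)\to\cC(M),\qquad\Phi(u):=\varphi^{q}.
\end{equation*}
A fixed point of $\Phi$ is positive and gives a solution of \eqref{CE}, which is smooth by elliptic regularity.

\begin{lemma}\label{lem-cont}
The operator $\Phi$ is completely continuous. If a sequence of seeds converges in $\cC^{2}$ to the given one, then these seeds are eventually regular, and their operators $\Phi_{k}$ converge to $\Phi$ uniformly on bounded sets.
\end{lemma}

\begin{proof}
The map $u\mapsto S(u)$ is continuous, and it sends bounded sets into bounded sets of $W^{1,p}$, which are relatively compact in $\cC^{0}$. Identity \eqref{orth} passes to uniform limits. So Lemma~\ref{lem-Lich} applies on the closure of these sets, and $\Phi$ is completely continuous.

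The operator $\dv(wL\,\cdot)\colon W^{2,p}\to L^{p}$ depends continuously in norm on $(g,w)\in\cC^{2}$. Hence it stays invertible for nearby seeds, and $S_{k}(u)\to S(u)$ in $\cC^{0}$ uniformly on bounded sets. The other conditions defining regularity are open. We conclude by the continuity in Lemma~\ref{lem-Lich}, which is uniform on compact sets.
\end{proof}

Let $D_{1},\ldots,D_{m}$ be pairwise disjoint closed subsets of $M$ whose union contains the support of $d\tau$, and set
\begin{equation*}
\|u\|_{*}:=\|u\|_{L^{2}(D_{1}\cup\cdots\cup D_{m})}.
\end{equation*}
For the equations we shall consider, this seminorm controls the uniform norm.

\begin{lemma}\label{lem-bound}
Given $R,R^{*}>0$, there is $K>0$ such that $\|u\|_{\infty}<K$ whenever $\|u\|_{*}\leq R^{*}$ and $|u|\leq\Phi(u)+R$.
\end{lemma}

\begin{proof}
With constants depending on the seed, elliptic estimates and interpolation give
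\begin{equation*}
\|S(u)\|_{\infty}\leq C\|u\,d\tau\|_{L^{2n}}\leq C\|u\|_{\infty}^{1-1/n}\|u\|_{*}^{1/n}.
\end{equation*}
By Lemma~\ref{lem-Lich}, $\|u\|_{\infty}\leq R+C+C(R^{*})^{1/n}\|u\|_{\infty}^{1-1/n}$, and the claim follows.
\end{proof}

\section{Multiplicity results}\label{sec3}

We keep a regular seed and the sets $D_{i}$ as above. For each $i$, let $\mu_{i}$ be a probability measure on $D_{i}$. The size of $u$ on the $i$-th hump is
\begin{equation*}
\sz{u}_{i}:=\int_{D_{i}}|u|\,d\mu_{i}.
\end{equation*}
In this section we assume that there are constants $0<r<R$ and $R^{*}>0$ with the following property. For every $u\in\cC(M)$ with $\|u\|_{*}\leq R^{*}$ and $\max_{j}\sz{u}_{j}\leq R$, and for every $i$,
\begin{itemize}
\item[$(H_{1})$] if $\sz{u}_{i}\leq r$, then $\sz{\Phi(u)}_{i}<r$;
\item[$(H_{2})$] if $\sz{u}_{i}=R$, then $\sz{\Phi(u)}_{i}>R$;
\item[$(H_{3})$] $\|\Phi(u)\|_{*}+R\|1\|_{*}<R^{*}$.
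\end{itemize}
Let $K$ be as in Lemma~\ref{lem-bound}. Following \cite[Section~4]{FeZa}, for $\cI\subseteq\{1,\ldots,m\}$ we introduce the bounded open sets
\begin{equation*}
\begin{aligned}
\Omega^{\cI}&:=\bigl\{u\in\cC(M)\colon\|u\|_{\infty}<K,\ \|u\|_{*}<R^{*},\\
&\hspace{30mm}\sz{u}_{i}<R\text{ for }i\in\cI,\ \sz{u}_{i}<r\text{ for }i\notin\cI\bigr\},\\
\Lambda^{\cI}&:=\bigl\{u\in\Omega^{\cI}\colon\sz{u}_{i}>r\text{ for }i\in\cI\bigr\}.
\end{aligned}
\end{equation*}
The sets $\Lambda^{\cI}$ are pairwise disjoint.

\begin{lemma}\label{lem-deg}
The operator $\Phi$ has no fixed points on $\partial\Omega^{\cI}$. Moreover, $\deg(Id-\Phi,\Omega^{\cI},0)$ equals $1$ if $\cI=\emptyset$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $u\in\overline{\Omega^{\emptyset}}$ satisfy $u=\vartheta\Phi(u)$, with $\vartheta\in[0,1]$. By $(H_{1})$, $(H_{3})$ and Lemma~\ref{lem-bound}, we have $u\in\Omega^{\emptyset}$. Since $0\in\Omega^{\emptyset}$, the degree is $1$.

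Let now $\cI\neq\emptyset$. Choose a continuous $\omega\colon M\to[0,1]$ which equals $1$ on $D_{i}$ for $i\in\cI$, and $0$ on $D_{i}$ for $i\notin\cI$. Suppose that
\begin{equation*}
u=\Phi(u)+\alpha\omega,\qquad u\in\overline{\Omega^{\cI}},\quad 0\leq\alpha\leq R.
\end{equation*}
Then $\|u\|_{*}<R^{*}$ by $(H_{3})$, and $\|u\|_{\infty}<K$. For $i\notin\cI$ we have $\sz{u}_{i}=\sz{\Phi(u)}_{i}<r$, by $(H_{1})$. For $i\in\cI$ we have $\sz{u}_{i}=\sz{\Phi(u)}_{i}+\alpha$, so that $\sz{u}_{i}\neq R$ by $(H_{2})$. Hence $u\notin\partial\Omega^{\cI}$. Since $\Phi(u)>0$, the last identity also excludes $\alpha=R$. By homotopy invariance, the degree is $0$.
\end{proof}

\begin{theorem}\label{th-abs}
Under $(H_{1})$, $(H_{2})$ and $(H_{3})$,
\begin{equation*}
\deg(Id-\Phi,\Lambda^{\cI},0)=(-1)^{\#\cI},\quad\text{for all }\cI\subseteq\{1,\ldots,m\}.
\end{equation*}
Consequently \eqref{CE} has at least $2^{m}$ solutions, for the given seed and for all seeds sufficiently close to it in $\cC^{2}$.
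\end{theorem}

\begin{proof}
By $(H_{1})$, no fixed point in $\overline{\Omega^{\cI}}$ has $\sz{u}_{i}=r$ for some $i$. Together with Lemma~\ref{lem-deg}, this shows that there are no fixed points on $\partial\Lambda^{\cI}$, and that each fixed point in $\Omega^{\cI}$ lies in one of the sets $\Lambda^{\cJ}$ with $\cJ\subseteq\cI$. Therefore
\begin{equation*}
\deg(Id-\Phi,\Omega^{\cI},0)=\sum_{\cJ\subseteq\cI}\deg(Id-\Phi,\Lambda^{\cJ},0).
\end{equation*}
These relations determine the degrees on the sets $\Lambda^{\cJ}$, by induction on $\#\cJ$. As in \cite[Lemma~4.1]{FeZa}, they are solved by $(-1)^{\#\cJ}$, because $\sum_{\cJ\subseteq\cI}(-1)^{\#\cJ}$ is $1$ for $\cI=\emptyset$ and $0$ otherwise. So each $\Lambda^{\cI}$ contains a fixed point. By Lemma~\ref{lem-cont}, the degrees do not change under small perturbations of the seed.
\end{proof}

\section{A special class of seeds}\label{sec4}

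We now construct seeds satisfying the hypotheses of Theorem~\ref{th-abs}. They depend on a small parameter $h=1/\ell$, where $\ell\geq4$ is an integer. The amplification factor will be
\begin{equation*}
H:=h^{-n-1}.
\end{equation*}

\subsection{A model cell}

We work in $\R^{n}$, with variable $y=(y_{1},y')$ and $e:=(1,0,\ldots,0)$. We denote by $L_{0}$ the Euclidean operator $L$, and by $\mathfrak{k}$ its kernel, which consists of polynomial fields of degree at most $2$. Set
\begin{equation*}
Q:=\{|y|<8n\},\qquad P:=\mathopen]-7,7\mathclose[^{n},\qquad D:=\mathopen]-2,2\mathclose[^{n},\qquad E:=Q\setminus\overline{P},
\end{equation*}
and consider the grid
\begin{equation*}
\Gamma:=h\mathbb{Z}^{n}\cap\bigl(\mathopen[3,6\mathclose[\times[-1,1]^{n-1}\bigr).
\end{equation*}
We choose a path of distinct points $z_{0},\ldots,z_{J}\in h\mathbb{Z}^{n}$, with $|z_{j+1}-z_{j}|=h$, as follows. It starts at $(1,-1,\ldots,-1)$ and runs in the direction $e$ until it meets $\Gamma$. Then it visits all the points of $\Gamma$, going back and forth through one layer $\{y_{1}=\text{const}\}$ after another. Finally, it runs in the direction $e$ until $y_{1}=8$. Notice that $J\leq Ch^{-n}$.

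Let $T_{j}$ and $N_{j}$ be the open $h/4$-neighborhoods, in the maximum norm, of the segment $[z_{j},z_{j+1}]$ and of the point $z_{j}$, respectively. The boxes $T_{j}$ are congruent, $T_{j-1}\cap T_{j}=N_{j}$, and non-consecutive boxes are disjoint. Moreover $T_{0}\subseteq D$ and $T_{J-1}\subseteq E$. The stiff part of the cell is
\begin{equation*}
Z:=D\cup T_{0}\cup\cdots\cup T_{J-1}\cup E.
\end{equation*}
The next lemma gives two bounds, of the same order $H$, for the mobility of the body $D$. It is essential that the first one involves $L_{0}$ in $L^{2}$ and the second one in $L^{\infty}$.

\begin{lemma}\label{lem-cell}
The following statements hold with $C$ depending only on $n$.
\begin{itemize}
\item[$(i)$] Let $V\in H^{1}(Q,\R^{n})$ and $\eta:=\|L_{0}V\|_{L^{2}(Z)}+\|V\|_{L^{2}(E)}$. There is $Y\in\mathfrak{k}$ such that
\begin{equation*}
\|V-Y\|_{L^{2}(D)}\leq C\eta,\qquad\|Y\|_{L^{\infty}(D)}+\|V\|_{H^{1}(Z)}\leq CH\eta.
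\end{equation*}
\item[$(ii)$] There is a smooth field $X$, with compact support in $P$, such that $X(y)=y$ on $D$ and
\begin{equation*}
|X|+|\nabla X|\leq C,\qquad|L_{0}X|\leq C/H,\qquad\text{on }Z.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Proof of $(i)$.} By \eqref{Korn2} and scaling, there are $Y,Y_{j}\in\mathfrak{k}$ with $\|V-Y\|_{H^{1}(D)}\leq C\eta$ and
\begin{equation*}
\|V-Y_{j}\|_{L^{2}(T_{j})}+h\|\nabla(V-Y_{j})\|_{L^{2}(T_{j})}\leq Ch\eta_{j},\qquad\eta_{j}:=\|L_{0}V\|_{L^{2}(T_{j})}.
\end{equation*}
For a polynomial field $\Pi$ of degree at most $2$, we have
\begin{equation*}
\|\Pi\|:=\|\Pi\|_{\cC^{1}(\overline{Q})}\leq Ch^{-2-n/2}\|\Pi\|_{L^{2}(N_{j})}.
\end{equation*}
Using this on $N_{J}\subseteq E$ and on $N_{0}\subseteq D$, we obtain
\begin{equation*}
\|Y_{J-1}\|+\|Y-Y_{0}\|\leq Ch^{-2-n/2}\eta\leq CH\eta.
\end{equation*}
Using it on $N_{j}=T_{j-1}\cap T_{j}$, and observing that $\sum_{j}\eta_{j}^{2}\leq2\eta^{2}$, we find
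\begin{equation*}
\sum_{j=1}^{J-1}\|Y_{j}-Y_{j-1}\|\leq Ch^{-1-n/2}\sum_{j=0}^{J-1}\eta_{j}\leq Ch^{-1-n/2}J^{1/2}\eta\leq CH\eta.
\end{equation*}
Hence $\|Y\|$ and all the $\|Y_{j}\|$ are at most $CH\eta$. The bound in $H^{1}(Z)$ follows by summing the squared norms over $D$, the boxes $T_{j}$ and $E$, where on $E$ we use \eqref{Korn1}.

\medskip
\noindent
\textit{Proof of $(ii)$.} The field $F(y):=2y_{1}y-|y|^{2}e$ belongs to $\mathfrak{k}$, and
\begin{equation*}
F(y-te)=F(y)-2ty+t^{2}e,\qquad t\in\R.
\end{equation*}
Let $z=(t,z')\in\Gamma$ with $3\leq t<4$. The Vandermonde system
\begin{equation*}
\sum_{l=0}^{2}b_{l}=0,\qquad\sum_{l=0}^{2}b_{l}(t+l)=-\frac12,\qquad\sum_{l=0}^{2}b_{l}(t+l)^{2}=0
\end{equation*}
has a solution bounded independently of $t$, and
\begin{equation*}
\sum_{l=0}^{2}b_{l}F(y-z-le)=y-(0,z').
\end{equation*}
We average over all such $z$. There are at least $h^{-n}$ of them, the mean of $z'$ is zero, and the points $z+le$ run once through $\Gamma$. Therefore
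\begin{equation*}
y=\sum_{j}c_{j}F(y-z_{j}),\qquad\text{with }|c_{j}|\leq Ch^{n},\text{ and }c_{j}=0\text{ if }z_{j}\notin\Gamma.
\end{equation*}
Set $X_{j}(y):=y-\sum_{l<j}c_{l}F(y-z_{l})$. These fields belong to $\mathfrak{k}$ and are uniformly bounded in $\cC^{1}(\overline{Q})$. Fix a smooth $\zeta\colon\R\to[0,1]$, equal to $0$ on $\mathopen]-\infty,1/3]$ and to $1$ on $[2/3,+\infty\mathclose[$. On the open $h/3$-neighborhood of $[z_{j},z_{j+1}]$, in the maximum norm, define
\begin{equation*}
X(y):=X_{j}(y)-\zeta\bigl(h^{-2}(y-z_{j})\cdot(z_{j+1}-z_{j})\bigr)\,c_{j}F(y-z_{j}).
\end{equation*}
Consecutive definitions agree on the overlaps. They give $X(y)=y$ before the path approaches $\Gamma$, and $X=0$ after it has left $\Gamma$. We may thus set $X(y)=y$ near $\overline{D}$ and $X=0$ near $\overline{E}$, and then extend $X$ by means of a cut-off function equal to $1$ near $\overline{Z}$. On $T_{j}$ we have $|F(y-z_{j})|\leq Ch^{2}$, and only the derivative of the factor $\zeta$ contributes to $L_{0}X$. Hence $|L_{0}X|\leq Ch^{-1}h^{n}h^{2}=C/H$. The remaining bounds are clear.
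\end{proof}

\subsection{Definition of the seed}

Let $g,\sigma,\tau_{0},m$ be as in Theorem~\ref{th-main}. We solve \eqref{Lich} with $\tau=\tau_{0}$ and $A=|\sigma|$, and we apply \eqref{cov} with $\psi$ equal to the solution. In this way we may assume that
\begin{equation}\label{norm}
\Scal_{g}=|\sigma|^{2}-\kappa\tau_{0}^{2}.
\end{equation}
We fix distinct points $x_{1},\ldots,x_{m}$, disjoint charts centered at them, and a scale $\rho=\rho(h)\to0$, in one of two ways.
\begin{itemize}
\item[(a)] In general we take normal coordinates and $\rho:=(H\log(1/h))^{-1/2}$.
\item[(b)] If $g$ is conformally flat on an open set, we may take the points in that set, conformally flat coordinates in which $g$ is Euclidean at the origin, and $\rho:=1/\log(1/h)$.
\end{itemize}
For constant $\rho$, system \eqref{CE} is invariant under
\begin{equation}\label{dil}
(g,\sigma,\tau,w;\varphi,W)\mapsto(\rho^{-2}g,\rho^{-1}\sigma,\rho\tau,w;\varphi,\rho W).
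\end{equation}
From now on we work with $\gamma:=\rho^{-2}g$ and $\sigma_{h}:=\rho^{-1}\sigma$. Operators and norms on $M$ refer to $\gamma$, so that $|\sigma_{h}|\leq C\rho$ and $|\Scal_{\gamma}|\leq C\rho^{2}$.

In each chart we write $x=\rho y$. This gives disjoint copies $Q_{i},P_{i},E_{i},Z_{i}$ of the sets of the model cell. We let $D_{i}$ be the copy of $\overline{D}$, and we set $G:=M\setminus\bigcup_{i}\overline{P_{i}}$. As $h\to0$, the metric $\gamma$ converges to the Euclidean one in $\cC^{1}(\overline{Q})$. Moreover, on $Q_{i}$,
\begin{equation}\label{LL0}
\begin{aligned}
|LV|&\leq2|L_{0}V|+\epsilon_{h}H^{-1}(|V|+|\nabla V|),\\
|L_{0}V|&\leq2|LV|+\epsilon_{h}H^{-1}(|V|+|\nabla V|),
\end{aligned}
\qquad\text{with }\epsilon_{h}\to0.
\end{equation}
Indeed, in case (a) the metric is Euclidean up to $O(\rho^{2})$ in $\cC^{1}(\overline{Q})$, and $\rho^{2}H\to0$. In case (b) the tensors $LV$ and $L_{0}V$ are proportional.

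Since $g$ has no nonzero conformal Killing fields, ellipticity gives $\|V\|_{H^{1}}\leq C\|LV\|_{L^{2}}$ for the metric $g$. After rescaling, this inequality and Sobolev's read
\begin{equation}\label{global}
\|\nabla V\|_{L^{2}}+\|V\|_{L^{q}}\leq C\|LV\|_{L^{2}},\qquad\|f\|_{L^{q}}^{2}\leq C\int_{M}\bigl(|\nabla f|^{2}+\rho^{2}f^{2}\bigr),
\end{equation}
with $C$ independent of $h$.

Fix a smooth, radial, radially nonincreasing function $\theta\geq0$, which is constant for $|y|\leq1/2$, vanishes for $|y|\geq1$, and satisfies $\int|\nabla\theta|\,dy=1$. Let $\theta_{i}$ be its copy in $Q_{i}$, and let $d\mu_{i}:=|\nabla\theta_{i}|\,dy$. For $\lambda\in\mathopen]0,1]$ we define
\begin{equation*}
\delta:=\lambda/H,\qquad\tau_{h}:=\rho\tau_{0}+\delta\sum_{i=1}^{m}\theta_{i}.
\end{equation*}
Let $X^{i}$ be the copy in $Q_{i}$ of the field $X$ of Lemma~\ref{lem-cell}. We choose a smooth $w\colon M\to\mathopen]0,1]$ such that
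\begin{equation}\label{weight}
w=1\ \text{ on }G\cup\bigcup_{i}Z_{i},\qquad\int_{Q_{i}\setminus Z_{i}}w|LX^{i}|^{2}\leq H^{-3}\ \text{ for all }i.
\end{equation}
This is possible because $\partial Z$ has measure zero. The seed $(\gamma,\sigma_{h},\tau_{h},w)$ is regular, and $\Phi$ will denote its operator.

The humps will be separated by logarithmic cut-off functions. For a small fixed $r_{0}>0$, let $\chi_{i}$ be equal to $1$ on $Q_{i}$, to $0$ outside the set $\{|y|<r_{0}/\rho\}$ of the $i$-th chart, and affine in $\log|y|$ in between. Then $\nabla\chi_{i}$ is supported in $G$, and
\begin{equation}\label{cut}
\|\nabla\chi_{i}\|_{L^{n}}^{n}\leq C\,(\log(1/\rho))^{1-n}\to0.
\end{equation}

\medskip
\noindent
\textit{Convention.} We fix $R^{*}>0$, we consider $u\in\cC(M)$ with $\|u\|_{*}\leq R^{*}$, and we take $h$ small. The positive constants $c,C$ do not depend on $h$, $\lambda$, $R^{*}$ or $u$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $h\to0$, for fixed $\lambda$ and $R^{*}$, uniformly in $u$. Observe that $\sz{u}_{i}\leq CR^{*}$.

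\subsection{Estimates for the stress}

For a vector field $V\in H^{1}(M)$ we set $\cE(V):=\bigl(\int_{M}w|LV|^{2}\bigr)^{1/2}$.

\begin{lemma}\label{lem-energy}
For all $V\in H^{1}(M)$ and all $i$,
\begin{gather}
\|V\|_{L^{q}(G)}\leq C\cE(V),\label{ground}\\
\biggl|\int_{D_{i}}|u|\,d\tau_{h}(V)\biggr|\leq C\bigl(\lambda\sz{u}_{i}+\delta R^{*}\bigr)\cE(V).\label{load}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Korn2}, there is $Y^{i}\in\mathfrak{k}$ with $\|V-Y^{i}\|_{H^{1}(E_{i})}\leq C\|L_{0}V\|_{L^{2}(E_{i})}$. We extend $V-Y^{i}$ from $E_{i}$ to $Q_{i}$ by a fixed bounded extension operator, and we add $Y^{i}$ back. This gives $\tilde V\in H^{1}(M)$, equal to $V$ on $G$, such that $\|L_{0}\tilde V\|_{L^{2}(Q_{i})}\leq C\|L_{0}V\|_{L^{2}(E_{i})}$. By \eqref{LL0} and \eqref{global},
\begin{equation*}
\begin{aligned}
\|L\tilde V\|_{L^{2}(M)}&\leq C\|LV\|_{L^{2}(G)}+C\epsilon_{h}\sum_{i}\|\tilde V\|_{H^{1}(Q_{i})}\\
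&\leq C\cE(V)+C\epsilon_{h}\|L\tilde V\|_{L^{2}(M)}.
\end{aligned}
\end{equation*}
We absorb the last term, and \eqref{ground} follows from \eqref{global}.

Next we apply Lemma~\ref{lem-cell}\,$(i)$ in $Q_{i}$. Since $w=1$ on $Z_{i}$, \eqref{LL0} and \eqref{ground} yield
\begin{equation*}
\eta\leq C\cE(V)+C\epsilon_{h}H^{-1}\|V\|_{H^{1}(Z_{i})}\leq C\cE(V)+C\epsilon_{h}\eta.
\end{equation*}
Hence $\eta\leq C\cE(V)$. Writing $V=Y+(V-Y)$, we bound the left-hand side of \eqref{load} by
\begin{equation*}
C\delta\bigl(\sz{u}_{i}\|Y\|_{L^{\infty}(D)}+\|u\|_{*}\|V-Y\|_{L^{2}(D)}\bigr)\leq C\delta\bigl(H\sz{u}_{i}+R^{*}\bigr)\eta.
\end{equation*}
As $\delta H=\lambda$, the proof is complete.
\end{proof}

We can now show that the stress near $x_{i}$ has the size $\lambda\sz{u}_{i}$, whatever happens on the other humps.

\begin{lemma}\label{lem-stress}
The tensor $S=S(u)$ satisfies $\|S\|_{L^{2}(M)}\leq CR^{*}$ and, for all $i$,
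\begin{equation*}
\|\chi_{i}S\|_{L^{2}(M)}\leq C\lambda\sz{u}_{i}+o(1),\qquad\|S\|_{L^{1}(P_{i})}\geq c\lambda\sz{u}_{i}-o(1).
\end{equation*}
\end{lemma}

\begin{proof}
Write $S=wLW$. Taking $V=W$ in \eqref{weak} and using \eqref{load} and $w\leq1$, we get
\begin{equation*}
\|S\|_{L^{2}}\leq\cE(W)\leq CR^{*}.
\end{equation*}

Let $\chi=\chi_{i}$. We have $L(\chi W)=\chi LW+B$, where $|B|\leq C|\nabla\chi||W|$, and $L(\chi^{2}W)=\chi^{2}LW+2\chi B$. Since $1/n+1/q=1/2$, \eqref{cut} and \eqref{ground} give $\|B\|_{L^{2}}=o(1)$. By \eqref{weak} and \eqref{load},
\begin{equation*}
\begin{aligned}
\cE(\chi W)^{2}&=\int_{M}\langle S,L(\chi^{2}W)\rangle+\int_{M}w|B|^{2}
=-2\kappa\int_{D_{i}}|u|\,d\tau_{h}(\chi W)+o(1)\\
&\leq C\bigl(\lambda\sz{u}_{i}+o(1)\bigr)\cE(\chi W)+o(1).
\end{aligned}
\end{equation*}
Therefore $\|\chi S\|_{L^{2}}\leq\cE(\chi W)+\|B\|_{L^{2}}\leq C\lambda\sz{u}_{i}+o(1)$.

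For the lower bound we take $V=X^{i}$ in \eqref{weak}. On $D_{i}$,
\begin{equation*}
-d\tau_{h}(X^{i})=-\delta\,y\cdot\nabla\theta\geq\frac{\delta}{2}\,|\nabla\theta|.
\end{equation*}
On $Z_{i}$ we have $|LX^{i}|\leq C/H$, by Lemma~\ref{lem-cell}\,$(ii)$ and \eqref{LL0}. On $Q_{i}\setminus Z_{i}$ we use the Cauchy-Schwarz inequality and \eqref{weight}. We obtain
\begin{equation*}
c\,\delta\sz{u}_{i}\leq\int_{M}\langle S,LX^{i}\rangle\leq CH^{-1}\|S\|_{L^{1}(P_{i})}+H^{-3/2}\cE(W),
\end{equation*}
and it remains to multiply by $H$.
\end{proof}

\subsection{Multiplicity of solutions}

The last ingredient transfers these bounds to $\Phi$. Set
\begin{equation*}
\beta:=\frac{q+2}{2},\qquad s:=\frac{q}{\beta}=\frac{n}{n-1}\in\mathopen]1,3/2].
\end{equation*}

\begin{lemma}\label{lem-Phi}
There are positive constants $C_{1},C_{2},c_{3}$, independent of $h,\lambda,R^{*},u$, such that for $h$ small and for all $i$
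\begin{gather}
\sz{\Phi(u)}_{i}\leq\bigl(1+C_{1}\lambda\sz{u}_{i}+o(1)\bigr)^{s},\label{P1}\\
\|\Phi(u)\|_{*}\leq C_{2}\bigl(1+\lambda\max_{j}\sz{u}_{j}+o(1)\bigr)^{s},\label{P2}\\
\sz{\Phi(u)}_{i}\geq c_{3}\bigl(\lambda\sz{u}_{i}\bigr)^{s},\quad\text{if }\lambda\sz{u}_{i}\geq1.\label{P3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi(u)=\varphi^{q}$ and $v:=(\varphi^{\beta}-1)^{+}$. The argument has three steps.

\medskip
\noindent
\textit{Step 1: A local estimate for $v$.} By \eqref{norm}, the equation for $\varphi$ can be written as
\begin{equation*}
\begin{aligned}
-a\Delta\varphi+|\sigma_{h}|^{2}(\varphi-\varphi^{-q-1})&+\kappa(\tau_{h}^{2}\varphi^{q-1}-\rho^{2}\tau_{0}^{2}\varphi)\\
&=\bigl(2\langle\sigma_{h},S\rangle+|S|^{2}\bigr)\varphi^{-q-1}.
\end{aligned}
\end{equation*}
We test it with $\chi^{2}(\varphi^{q+1}-1)^{+}$, where $\chi\equiv1$ or $\chi=\chi_{i}$. On $\{\varphi>1\}$ put $b:=1-\varphi^{-q-1}\in\mathopen]0,1\mathclose[$. On this set,
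\begin{gather*}
(\varphi-\varphi^{-q-1})(\varphi^{q+1}-1)\geq b^{2},\qquad
\bigl(2|\sigma_{h}||S|+|S|^{2}\bigr)b\leq|\sigma_{h}|^{2}b^{2}+2|S|^{2},\\
(\varphi^{q-1}-\varphi)(\varphi^{q+1}-1)\geq cv^{2},\qquad\varphi^{q+1}-1\leq C\varphi^{q/2}v.
\end{gather*}
The last two inequalities follow by comparing the two sides as $\varphi\to1$ and as $\varphi\to+\infty$. The first two allow us to drop the terms containing $\sigma_{h}$. Since $\tau_{h}\geq\rho\tau_{0}$ and $\nabla v=\beta\varphi^{q/2}\nabla\varphi$ on $\{\varphi>1\}$, Young's inequality gives
\begin{equation*}
\int_{M}\chi^{2}\bigl(|\nabla v|^{2}+\rho^{2}v^{2}\bigr)\leq C\int_{M}\chi^{2}|S|^{2}+C\int_{M}|\nabla\chi|^{2}v^{2}.
\end{equation*}
By \eqref{global} and H\"older's inequality,
\begin{equation*}
\|\chi v\|_{L^{q}}\leq C\|\chi S\|_{L^{2}}+C\|\nabla\chi\|_{L^{n}}\|v\|_{L^{q}}.
\end{equation*}
With $\chi\equiv1$ we get $\|v\|_{L^{q}}\leq CR^{*}$. With $\chi=\chi_{i}$, Lemma~\ref{lem-stress} and \eqref{cut} then imply
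\begin{equation}\label{vloc}
\|v\|_{L^{q}(Q_{i})}\leq C\lambda\sz{u}_{i}+o(1).
\end{equation}

\medskip
\noindent
\textit{Step 2: Upper bounds.} We have $\Phi(u)\leq(1+v)^{s}$ and $2s\leq q$. Hence \eqref{vloc} gives \eqref{P2}. Since $\mu_{i}$ is a probability measure with bounded density,
\begin{equation*}
\sz{\Phi(u)}_{i}^{1/s}\leq1+\|v\|_{L^{s}(\mu_{i})}\leq1+C\|v\|_{L^{q}(Q_{i})},
\end{equation*}
which gives \eqref{P1}. Similarly, as $(q+1)/\beta<q$,
\begin{equation}\label{phiq1}
\int_{Q_{i}}\varphi^{q+1}\leq C\bigl(1+\lambda\sz{u}_{i}+o(1)\bigr)^{(q+1)/\beta}.
\end{equation}

\medskip
\noindent
\textit{Step 3: The lower bound.} Let $\Psi$ be the Newtonian potential of $|\nabla\theta|$ in $\R^{n}$. It is smooth, positive, radial and nonincreasing, and it is strictly decreasing for $|y|\geq1$. Let $\Psi_{0}$ be its value on $\{|y|=7n\}$. Take a smooth convex function $f$, with $0\leq f'\leq1$, which vanishes exactly on $\mathopen]-\infty,\Psi_{0}]$. Then $\xi:=f(\Psi)$ is nonnegative, has compact support in $Q$, is positive on $\overline{P}$, and its Euclidean Laplacian satisfies $-\Delta_{0}\xi\leq|\nabla\theta|$. For the metric $\gamma$ we thus have $-\Delta\xi\leq|\nabla\theta|+o(1)$, uniformly on $Q_{i}$.

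We test the Lichnerowicz equation with $\xi$. The coefficients $\Scal_{\gamma}$ and $\tau_{h}^{2}$ tend to zero uniformly, while $\varphi$ and $\varphi^{q-1}$ are bounded in $L^{1}(Q_{i})$ by \eqref{phiq1}. Using also Jensen's inequality, we obtain
\begin{equation*}
\int_{P_{i}}|\sigma_{h}+S|^{2}\varphi^{-q-1}\leq C\int_{D_{i}}\varphi\,d\mu_{i}+o(1)\leq C\sz{\Phi(u)}_{i}^{1/q}+o(1).
\end{equation*}
Suppose that $t:=\lambda\sz{u}_{i}\geq1$. By Lemma~\ref{lem-stress} and $|\sigma_{h}|\leq C\rho$, for $h$ small we have $\int_{P_{i}}|\sigma_{h}+S|\geq ct$. The Cauchy-Schwarz inequality and \eqref{phiq1} yield
\begin{equation*}
c^{2}t^{2}\leq\int_{P_{i}}|\sigma_{h}+S|^{2}\varphi^{-q-1}\int_{P_{i}}\varphi^{q+1}
\leq C\bigl(\sz{\Phi(u)}_{i}^{1/q}+o(1)\bigr)\,t^{(q+1)/\beta}.
\end{equation*}
Since $2-(q+1)/\beta=1/\beta$ and $t\geq1$, we deduce that $\sz{\Phi(u)}_{i}^{1/q}\geq c\,t^{1/\beta}$ for $h$ small. This is \eqref{P3}.
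\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
We choose the parameters in the following order. First, we set $r:=2$ and fix $\lambda\in\mathopen]0,1]$ with $2C_{1}\lambda\leq1/4$. Next, since $s>1$, we can fix $R>2$ such that
\begin{equation*}
\lambda R\geq1,\qquad c_{3}(\lambda R)^{s}>R.
\end{equation*}
Then, since $\|1\|_{*}$ is bounded independently of $h$, we can fix $R^{*}$ such that
\begin{equation*}
C_{2}(2+\lambda R)^{s}+R\|1\|_{*}<R^{*},\quad\text{for all small }h.
\end{equation*}
Finally, we take $h$ so small that Lemma~\ref{lem-Phi} holds with the terms $o(1)$ smaller than $1/4$.

If $\sz{u}_{i}\leq2$, then \eqref{P1} gives $\sz{\Phi(u)}_{i}\leq(3/2)^{3/2}<2$, which is $(H_{1})$. Conditions $(H_{2})$ and $(H_{3})$ follow from \eqref{P3} and \eqref{P2}, respectively. Hence Theorem~\ref{th-abs} applies to $(\gamma,\sigma_{h},\tau_{h},w)$ for all small $h$. Undoing \eqref{dil}, we obtain the stated multiplicity for the seed $(g,\sigma,\tau,w)$ and for those near it, where
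\begin{equation*}
\tau=\tau_{0}+\frac{\delta}{\rho}\sum_{i=1}^{m}\theta_{i}.
\end{equation*}

It remains to estimate $\tau-\tau_{0}$, now with respect to $g$. In case (a) we have $\delta/\rho^{2}=\lambda\log(1/h)$, so that
\begin{equation*}
\|\tau-\tau_{0}\|_{W^{1,p}}\leq C\rho^{n/p}\log(1/h)\to0.
\end{equation*}
In case (b),
\begin{equation*}
\|\tau-\tau_{0}\|_{\cC^{k}}\leq C_{k}\,h^{n+1}(\log(1/h))^{k+1}\to0.
\end{equation*}
The conformal change leading to \eqref{norm} does not depend on $h$, so undoing it does not affect these limits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
By Lohkamp's theorem \cite{Lo}, $M$ carries a metric with negative Ricci curvature. Its Yamabe invariant is negative and, by Bochner's formula, it has no nonzero conformal Killing fields. We apply Theorem~\ref{th-main} with $\sigma\equiv0$ and $\tau_{0}=1$, and then \eqref{cov} with $\psi=w^{1/q}$, which makes the weight equal to $1$. The quantities $\max\tau/\min\tau$ and $\|d\tau/\tau\|_{L^{n}}$ are conformally invariant. They tend to $1$ and $0$ as $\tau\to1$ in $W^{1,p}$, since $p>n$. All the required conditions are open in $\cC^{2}$.
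\end{proof}

\subsection{Final remarks}

Theorem~\ref{th-main} is compatible with the uniqueness theorems in \cite{ACI,IsMo}, because $\min w\to0$ as $h\to0$. It shows that their smallness thresholds cannot be made independent of the lapse. For instance, take a closed hyperbolic manifold with $\sigma\equiv0$. For every $k$ and $m$, there are mean curvatures arbitrarily close to a nonzero constant in $\cC^{k}$ which, with a suitable lapse, produce $2^{m}$ solutions.

The freedom to choose $w$, or equivalently the metric within its conformal class, is essential in our construction. We do not know whether unbounded multiplicity occurs when both $g$ and $w$ are prescribed. We also give no upper bound for the number of solutions of our seeds.

\appendix
\section{Appendix}\label{app}

Let $\Omega$ be a bounded open subset of a Banach space, and let $\Phi\colon\overline{\Omega}\to\overline{\Phi(\overline{\Omega})}$ be a continuous map with relatively compact range in that space and without fixed points on $\partial\Omega$. We have used the following properties of the Leray-Schauder degree $\deg(Id-\Phi,\Omega,0)$ (see \cite{De}).
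\begin{itemize}
\item It equals $1$ if $\Phi\equiv0$ and $0\in\Omega$, and it vanishes if $\Phi$ has no fixed points.
\item It is additive over finitely many disjoint open subsets whose union contains all the fixed points.
\item It is constant along compact homotopies without fixed points on $\partial\Omega$. In particular, it is unchanged under uniformly small compact perturbations, since $\|u-\Phi(u)\|$ is bounded away from zero on $\partial\Omega$.
\end{itemize}

We have also used the trace-free Korn inequality \cite{Da}. If $n\geq3$ and $O\subseteq\R^{n}$ is a bounded connected open set with Lipschitz boundary, then
\begin{equation}\label{Korn1}
\|V\|_{H^{1}(O)}\leq C(O)\bigl(\|L_{0}V\|_{L^{2}(O)}+\|V\|_{L^{2}(O)}\bigr),\quad\text{for all }V\in H^{1}(O,\R^{n}).
\end{equation}
The kernel $\mathfrak{k}$ of $L_{0}$ is spanned by translations, rotations, the dilation and the special conformal fields $2(b\cdot y)y-|y|^{2}b$, $b\in\R^{n}$. By Rellich's theorem, \eqref{Korn1} implies
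\begin{equation}\label{Korn2}
\min_{Y\in\mathfrak{k}}\|V-Y\|_{H^{1}(O)}\leq C(O)\|L_{0}V\|_{L^{2}(O)}.
\end{equation}

\end{document}
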